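# Forcing a hypergraph spectral gap with quasi-polynomially many edges

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $\pi$ be a partition of $k$ into $t$ parts. Lenz and Mubayi proved that a $k$-uniform hypergraph has a spectral gap with respect to $\pi$ if it has the expected numbers of edges and of copies of a certain $\pi$-linear cycle. Their cycles have at least $2^t$ edges. We show that exponential size is unnecessary: the gap is forced by the counts of two $\pi$-linear hypergraphs with $2^{O(\log^2t\,\log\log t)}$ edges. For $\pi=1+\dots+1$, this reduces the $2^k$ edges in the Conlon–Hàn–Person–Schacht characterization of weak quasirandomness to a quasi-polynomial number. The proof supplements Cauchy–Schwarz doubling with an operation based on the fact that a nilpotent trace-class operator has trace zero.

## 1. Introduction

### Definitions

Let $H$ be a $k$-uniform hypergraph (a *$k$-graph*) on an $n$-element set $V$. As in [7], the edges of $H$ may be multisets. Let $h:V^k\to\{0,1\}$ be the symmetric indicator function of its edges. For a $k$-graph $F$ and a symmetric function $g:V^k\to\mathbb R$, put
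$$
\rho(F,g)=\mathbb E_{x:V(F)\to V}\prod_{e\in E(F)}g(x_e).
$$
The number of labeled copies of $F$ in $H$ is $(\rho(F,h)+O(1/n))\,n^{|V(F)|}$. We write $e(F)=|E(F)|$.

The *spectral norm* of a real array $f$ on $I_1\times\dots\times I_t$ is
$$
\|f\|_\sigma=\sup\{|\langle f,u_1\otimes\dots\otimes u_t\rangle|:\ \|u_c\|_2\le 1\text{ for all }c\}.
$$
Let $\pi=k_1+\dots+k_t$ be a partition of $k$ with $t\ge2$. Regard $h$ as an array on $V^{k_1}\times\dots\times V^{k_t}$. The eigenvalues defined by Lenz and Mubayi are
$$
\lambda_{1,\pi}(H)=\|h\|_\sigma,\qquad
\lambda_{2,\pi}(H)=\Big\|h-\frac{k!\,e(H)}{n^k}\Big\|_\sigma .
$$
Fix $0<p<1$. A sequence $(H_n)$ with $|V(H_n)|=n$ satisfies $\mathtt{Eig}[\pi]$ if
$$
\lambda_{1,\pi}(H_n)=(p+o(1))n^{k/2}\quad\text{and}\quad \lambda_{2,\pi}(H_n)=o(n^{k/2}).
$$

A $k$-graph is *$\pi$-linear* if its edges can be ordered so that each edge splits into parts of sizes $k_1,\dots,k_t$ and meets each earlier edge within a single part. For $\pi=1+\dots+1$, these are the linear $k$-graphs.

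The property $\mathtt{Eig}[\pi]$ implies $\rho(F,h_n)\to p^{e(F)}$ for every $\pi$-linear $F$ [6]. So these are the natural test hypergraphs for characterizing it. We ask how large the tests must be.

### Previous results

For graphs, Chung, Graham and Wilson [2] showed that the edge and the 4-cycle suffice. For $\pi=1+\dots+1$, the property in question is weak quasirandomness. Its counting lemma is due to Kohayakawa, Nagle, Rödl and Schacht [5]. Conlon, Hàn, Person and Schacht [3] proved the converse, using a linear $k$-graph with $2^k$ edges.

For general $\pi$, Lenz and Mubayi defined $\pi$-linear cycles $C_{\pi,4\ell}$ with $\ell\,2^t$ edges and proved the following.

**Theorem (Lenz–Mubayi [7]).** *Let $\ell\ge1$. If $e(H_n)\ge p\binom nk$ and $\rho(C_{\pi,4\ell},h_n)\le p^{\ell2^t}+o(1)$, then $(H_n)$ satisfies $\mathtt{Eig}[\pi]$.*

Towsner [10] extended the equivalence between discrepancy and counting from partitions to arbitrary set systems $\mathcal Q$ on $[k]$. Aigner-Horev, Conlon, Hàn, Person and Schacht [1] gave combinatorial proofs of his main equivalences. The test hypergraph in these papers has $2^{|\mathcal Q|}$ edges, which is again $2^t$ for a partition.

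The edges of $C_{\pi,4}$ correspond to the vertices of the $t$-cube. The work of Conlon and Lee [4] allows other finite reflection groups of rank $t$ in place of the cube, but these also have at least $2^t$ elements. To my knowledge, every previously known family of $\pi$-linear hypergraphs whose counts force $\mathtt{Eig}[\pi]$ has a member with at least $2^t$ edges.

### New results

For $t\ge2$, put
$$
L=\lceil\log_2t\rceil,\qquad M(t)=(4L)^{3L^2}=2^{O(\log^2t\,\log\log t)}.
$$

**Theorem 1.** *Let $\pi$ be a partition of $k$ into $t\ge2$ parts. There are $\pi$-linear $k$-graphs $F_1,\dots,F_t$, $J$ and $F$, with*
$$
e(F_j)\le 2M(t),\qquad e(F)=2e(J)\le 2tM(t),
$$
*such that the following are equivalent for every $0<p<1$ and every sequence $(H_n)$.*

* **(a)** *$(H_n)$ satisfies $\mathtt{Eig}[\pi]$.*
* **(b)** *$e(H_n)\ge(p-o(1))\binom nk$, and $\rho(F_j,h_n)\le p^{e(F_j)}+o(1)$ for $1\le j\le t$.*
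* **(c)** *$\rho(J,h_n)\ge p^{e(J)}-o(1)$ and $\rho(F,h_n)\le p^{e(F)}+o(1)$.*
* **(d)** *$\rho(F_t,h_n-p)=o(1)$.*

*For $t\ge6$, the same holds with $M(t)$ replaced by $3\cdot2^{t-3}$, so that every $F_j$ has at most $\frac34\,2^t$ edges.*

Like the Lenz–Mubayi hypothesis, condition (c) consists of one lower bound and one upper bound, and it assumes no regularity of $H_n$. The tests now have quasi-polynomial size.

The main step is the following statement about tensors.

**Theorem 2.** *For every $t\ge2$ there is a simple $t$-regular graph $G$ on at most $2M(t)$ vertices, properly edge-coloured by $[t]$, such that every nonzero real $f\in\ell^2(\mathbb N^t)$ satisfies*
$$
\sum_{x:E(G)\to\mathbb N}\ \prod_{v\in V(G)}f\big(x(e_1(v)),\dots,x(e_t(v))\big)>0 .
$$
*Here $e_c(v)$ is the edge of colour $c$ at $v$.*

The method also gives smaller tests in Towsner's general setting. Let $\mathcal Q$ be a nonempty family of nonempty proper subsets of $[k]$. Say that $(H_n)$ satisfies $\mathtt{Disc}[\mathcal Q]$ if
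$$
\sup_{w_Q:V^Q\to[-1,1]}\Big|\mathbb E_{x\in V^k}(h_n(x)-p)\prod_{Q\in\mathcal Q}w_Q(x_Q)\Big|=o(1).
$$
This is the property $\mathrm{WDISC}_{\mathcal Q,p}$ of [1]. Call a $k$-partite $k$-graph *$\mathcal Q$-simple* if, for any two distinct edges, the set of classes in which they meet is contained in a member of $\mathcal Q$. Such a hypergraph is also $\mathcal Q$-simple in the sense of [1].

**Theorem 3.** *Suppose $\mathcal Q$ can be partitioned into $r$ families, each consisting of pairwise disjoint sets. Then there is a $\mathcal Q$-simple $k$-graph $K$ with at most $(2M(k))^r$ edges such that $\mathtt{Disc}[\mathcal Q]$ is equivalent to $\rho(K,h_n-p)=o(1)$.*

For example, if $\mathcal Q$ consists of all $\ell$-subsets of $[k]$, greedy colouring gives $r\le\ell\binom{k-1}{\ell-1}$. For fixed $\ell$, the number of edges therefore drops from $2^{\binom k\ell}$ to $2^{O(k^{\ell-1}\log^2k\,\log\log k)}$.

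## 2. Faithful networks

A *$t$-tensor* is a real square-summable array on $I_1\times\dots\times I_t$, where each $I_c$ is nonempty and at most countable. Infinite index sets will be needed for the compactness argument in Section 4.

A *$t$-network* $N$ is a finite loopless multigraph with at least one vertex, together with a proper edge-colouring by $[t]$. A *leg* is a pair $(v,c)\in V(N)\times[t]$. It is *open* if no edge of colour $c$ meets $v$. The network is *closed* if it has no open legs, and *simple* if it has no parallel edges.

Let $f$ be a $t$-tensor. A labeling $x$ assigns an element of $I_c$ to each edge and each open leg of colour $c$. Each vertex $v$ then sees a tuple $x_v\in I_1\times\dots\times I_t$. For a labeling $z$ of the open legs, define
$$
N[f](z)=\sum_{x\text{ extending }z}\ \prod_{v\in V(N)}f(x_v).
$$
If $N$ is closed, $N[f]$ is a number.

The next two inequalities appear in Regts and Schrijver [8]. We include their short proofs.

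**Lemma 4.** *Let $\Gamma$ be a finite loopless multigraph with an at most countable index set for each edge. For each vertex $v$, let $f_v$ be a square-summable array with one index for each edge at $v$, and possibly further indices. Let $x$ range over labelings of the edges, and let $x_v$ be its restriction to the edges at $v$. Then*
$$
\sum_x\prod_v\|f_v(x_v,\cdot)\|_2\le\prod_v\|f_v\|_2. \tag{1}
$$
*If $\Gamma$ is simple and there are no further indices, then for every vertex $u$,*
$$
\Big|\sum_x\prod_vf_v(x_v)\Big|\le\|f_u\|_\sigma\prod_{v\ne u}\|f_v\|_2. \tag{2}
$$
*For an array with no indices, both norms mean absolute value.*

*Proof.* For (1), sum over the label of one edge and apply Cauchy–Schwarz to the factors at its two ends. This bounds the sum by the corresponding sum for $\Gamma$ with that edge deleted, where its label becomes a further index at each end. Now use induction on the number of edges.

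For (2), fix the labels of all edges not meeting $u$. The edges at $u$ lead to distinct neighbours, and each neighbour's array has become a vector. Summing over the labels at $u$ pairs $f_u$ with the tensor product of these vectors. The absolute value of the result is at most $\|f_u\|_\sigma$ times the product of their norms. Now apply (1) to $\Gamma-u$. ∎

By (1), the sums defining $N[f]$ converge absolutely, and $\|N[f]\|_2\le\|f\|_2^{|V(N)|}$. We may therefore rearrange these sums freely.

**Definition.** A $t$-network $N$ is *faithful* if, for every nonzero $t$-tensor $f$, the array $N[f]$ is not identically zero.

A single vertex is faithful. So is the *dipole*, consisting of two vertices joined by $t$ edges, because its value is $\|f\|_2^2$. We want a small faithful network that is both closed and simple. We build it using three operations.

**Lemma 5 (deletion).** *A subgraph of a faithful $t$-network, with at least one vertex, is a faithful $t$-network.*

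*Proof.* Let $N'$ be a subgraph of $N$. In the sum defining $N[f](z)$, first sum over the labels of the edges of $N'$. Each inner sum is a multiple of an entry of $N'[f]$. Hence $N'[f]=0$ implies $N[f]=0$, and so $f=0$. ∎

For the second operation, let $N$ be a $t$-network whose open legs are partitioned into $s$ *bundles* $\Lambda_1,\dots,\Lambda_s$, some of which may be empty. Let $B$ be an $s$-network. Define a $t$-network $N\circ B$ on $V(N)\times V(B)$ as follows.

* Put a copy of $N$ on $V(N)\times\{b\}$ for every $b\in V(B)$.
* For every edge $bb'$ of colour $i$ in $B$ and every $(v,c)\in\Lambda_i$, join $(v,b)$ to $(v,b')$ by an edge of colour $c$.

**Lemma 6 (substitution).** *If $N$ and $B$ are faithful, then so is $N\circ B$.*

*Proof.* Regard $N[f]$ as an $s$-tensor whose $i$th index set is $\prod_{(v,c)\in\Lambda_i}I_c$. An empty bundle gives a one-element index set. With this grouping of indices, $(N\circ B)[f]=B[N[f]]$, which is nonzero whenever $f$ is nonzero. ∎

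When $B$ is a single edge, this is the usual Cauchy–Schwarz doubling. Iterating it produces the cube. The saving over the cube comes from the third operation, which separates parallel edges.

**Lemma 7 (unrolling).** *Let $N$ be a faithful bipartite network with sides $X,Y$. Let $S\subseteq E(N)$ and $r\ge1$. Define a network $N'$ on $V(N)\times[r]$ by replacing each edge $uv$, where $u\in X$ and $v\in Y$, with the following edges of the same colour:*

* *$(u,i)(v,i)$ for $1\le i\le r$, if the edge is not in $S$;*
* *$(u,i)(v,i+1)$ for $1\le i<r$, if the edge is in $S$.*

*Then $N'$ is faithful.*

*Proof.* Suppose $N'[f]=0$, and fix a labeling $z$ of the open legs of $N$. Write $\alpha$ for a labeling of $S$ and $\beta$ for a labeling of $E(N)\setminus S$. For $x=(z,\alpha,\beta)$, put
$$
P_X(\alpha,\beta)=\prod_{u\in X}f(x_u),\qquad
P_Y(\alpha,\beta)=\prod_{v\in Y}f(x_v).
$$
Every edge has exactly one end on each side. Hence $P_X$ and $P_Y$ are tensor products of slices of $f$, and they are Hilbert–Schmidt matrices. Consequently $T=P_YP_X^{*}$ is a trace-class operator, and
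$$
\operatorname{tr}T=\sum_{\alpha,\beta}P_Y(\alpha,\beta)P_X(\alpha,\beta)=N[f](z).
$$

The open legs of $N'$ are of three kinds, which we label as follows.

* The copies of the open legs of $N$ receive $z$ in every layer.
* The legs belonging to edges of $S$ at $Y\times\{1\}$ receive a labeling $\alpha_0$.
* The legs belonging to edges of $S$ at $X\times\{r\}$ receive a labeling $\alpha_r$.

For $1\le i<r$, let $\alpha_i$ label the edges between layers $i$ and $i+1$. Summing over the labels of the edges within layer $i$ gives $T(\alpha_{i-1},\alpha_i)$. Summing next over $\alpha_1,\dots,\alpha_{r-1}$ shows that the chosen entry of $N'[f]$ equals $T^r(\alpha_0,\alpha_r)$. Thus $T^r=0$.

The closed subspaces $W_i=\ker T^i$ increase from $W_0=0$ to the whole space $W_r$, and $TW_i\subseteq W_{i-1}$. Take the union of orthonormal bases of the spaces $W_i\cap W_{i-1}^\perp$. This is an orthonormal basis of the whole space, and each of its vectors $w$ satisfies $\langle Tw,w\rangle=0$. The trace of a trace-class operator can be computed in any orthonormal basis, so $\operatorname{tr}T=0$.

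Therefore $N[f](z)=0$ for every $z$. Since $N$ is faithful, $f=0$. ∎

## 3. Small faithful networks

We first close a constant fraction of the legs at every vertex.

**Lemma 8.** *Let $s\ge2$ and $q=\lceil\log_2s\rceil$. There is a faithful simple $s$-network $B_s$ with at most $(4q)^q$ vertices and minimum degree at least $s/4$.*

*Proof.* Choose distinct vectors $a_1,\dots,a_s\in\{0,1\}^q$, and put $r=2q$. Start with the dipole on $s$ colours and apply Lemma 7 $q$ times, keeping the inherited bipartition. In step $i$, let $S$ consist of all edges whose colour $c$ satisfies $a_c(i)=1$.

The resulting faithful network has two sides, each a copy of $[r]^q$. A vertex $y$ on the first side is joined in colour $c$ to $y+a_c$ on the second side whenever $y+a_c\in[r]^q$. The network is simple because the $a_c$ are distinct.

It has $2r^q\le(4q)^q$ vertices. By Bernoulli's inequality, its number of edges is at least
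$$
s(r-1)^q=sr^q\Big(1-\frac1{2q}\Big)^q\ge\frac s4\cdot 2r^q.
$$
Repeatedly delete vertices of degree less than $s/4$. This cannot delete every vertex, since doing so would remove fewer than $\frac s4\cdot2r^q$ edges. The remaining network is faithful by Lemma 5. ∎

**Proposition 9.** *For every $t\ge1$ there is a connected faithful simple $t$-network $A_t$ with at least one open leg and at most one open leg at each vertex. It can be chosen with at most $M(t)$ vertices if $t\ge2$. It can also be chosen with $2^{t-1}$ vertices or, if $t\ge6$, with $3\cdot2^{t-3}$ vertices.*

*Proof.* We begin with the step that will be iterated. Suppose $N$ is a faithful simple $t$-network with at most $s$ open legs at each vertex. Number the open legs at each vertex $1,2,\dots$, and let $\Lambda_i$ consist of the legs numbered $i$. Let $B$ be a faithful simple $s$-network of minimum degree $\delta$.

The network $N\circ B$ is faithful by Lemma 6. It is simple because $N$ and $B$ are simple and each bundle contains at most one leg at each vertex. A leg in $\Lambda_i$ remains open in copy $b$ only if $(b,i)$ is open in $B$. Hence every vertex of $N\circ B$ has at most $s-\delta$ open legs.

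*The bound $M(t)$.* Start with a single vertex and $s=t$. While $s\ge2$, perform this step with $B=B_s$, and replace $s$ by $\lfloor3s/4\rfloor$. Since $(3/4)^{3L}t<1$, there are at most $3L$ steps. Each multiplies the number of vertices by at most $(4L)^L$.

We obtain a faithful simple network with at most $M(t)$ vertices and at most one open leg at each vertex. Pass to a connected component. If it is closed, delete one edge and pass to a component again. By Lemma 5, the result has all the required properties.

*The bound $2^{t-1}$.* Take $B$ to be a single edge of colour 1, which is a subgraph of the dipole. Each step now doubles the number of vertices and closes one leg at every vertex. Perform $t-1$ steps, starting from a single vertex.

*The bound $3\cdot2^{t-3}$.* In a faithful bipartite network, we may split a vertex $u$ into two vertices and distribute its edges between them arbitrarily. To see this, name the sides so that $u\in X$, and apply Lemma 7 with $r=2$ and with $S$ the set of edges to be moved. Then keep only layer 2 and the vertex $(u,1)$.

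The alternating 4-cycle is a faithful 2-network, since its value on a matrix $P$ is $\|PP^*\|_2^2$. Substitute into it a single vertex with bundles $\{1,2,3,4\}$ and $\{5,\dots,t\}$. After deleting edges, we obtain a faithful $t$-network on $u,u',v,v'$ whose edges have the following colours:
$$
uv:\ 1,2,3,4;\qquad uv':\ 5,6;\qquad u'v:\ 5,6;\qquad u'v':\ 1.
$$
Split $u$ according to the colour sets $\{1,2,5\}$ and $\{3,4,6\}$. Split $v$ according to $\{1,3,5\}$ and $\{2,4,6\}$. The result is a faithful simple $K_{3,3}$ with $t-3$ open legs at each vertex. After $t-4$ doubling steps, it has $6\cdot2^{t-4}$ vertices and one open leg at each. ∎

Let $G_t$ be obtained from two copies of $A_t$ by joining each open leg to its twin. Then $G_t$ is closed, connected and simple, and
$$
G_t[f]=\|A_t[f]\|_2^2>0\qquad\text{for every nonzero $t$-tensor }f. \tag{3}
$$
This proves Theorem 2.

## 4. From faithfulness to the spectral norm

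We need a version of (3) that is uniform in the dimension. The proof uses a compactness principle of Regts and Schrijver [8], which we prove directly in the form needed here.

**Lemma 10.** *Let $G$ be a closed faithful simple $t$-network. Let $f_1,f_2,\dots$ be $t$-tensors on arbitrary finite index sets, with $\|f_n\|_2\le1$. Then $G[f_n]\to0$ if and only if $\|f_n\|_\sigma\to0$.*

*Proof.* By (2), $|G[f_n]|\le\|f_n\|_\sigma$, which gives one direction. If the other direction fails, we may pass to a subsequence along which $G[f_n]\to0$ and $\|f_n\|_\sigma\ge\varepsilon>0$.

The value $G[f_n]$ and both norms of $f_n$ are invariant under an orthogonal change of basis in any coordinate. For each $c$, view $f_n$ as a matrix whose rows are indexed by coordinate $c$. By the singular value decomposition, we can change basis in that coordinate so that the rows are orthogonal and have nonincreasing norms. Changes of basis in other coordinates preserve this property, so we may arrange it for all $c$ at once. The $i$th row then has norm at most $i^{-1/2}$. Pad with zeros so that every $f_n$ is indexed by $\mathbb N^t$.

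For an integer $D\ge1$, let $\Pi_c$ set to zero all entries whose $c$th index exceeds $D$. Write $f^{(D)}=\Pi_1\cdots\Pi_tf$. The spectral norm of a tensor is at most the operator norm of each of the matrices just described. Hence $\|(1-\Pi_c)f_n\|_\sigma\le D^{-1/2}$. The projections $\Pi_c$ do not increase the spectral norm, so
$$
\|f_n-f_n^{(D)}\|_\sigma\le\sum_{c=1}^t\|\Pi_1\cdots\Pi_{c-1}(1-\Pi_c)f_n\|_\sigma\le tD^{-1/2}.
$$

Pass to a subsequence converging entrywise to an array $f$. By Fatou's lemma, $\|f\|_2\le1$. Moreover,
$$
\|f_n-f\|_\sigma\le tD^{-1/2}+\|f_n^{(D)}-f^{(D)}\|_2+\|f^{(D)}-f\|_2 .
$$
Letting $n\to\infty$ and then $D\to\infty$ gives $\|f_n-f\|_\sigma\to0$. In particular, $\|f\|_\sigma\ge\varepsilon$.

Replace $f_n$ by $f$ at one vertex of $G$ at a time. By (2),
$$
|G[f_n]-G[f]|\le|V(G)|\,\|f_n-f\|_\sigma\to0.
$$
Thus $G[f]=0$ although $f\ne0$, contradicting faithfulness. ∎

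## 5. Proof of Theorem 1

Order the parts so that $k_1\ge\dots\ge k_t$. We suppress the index $n$. Implied constants may depend on $\pi$.

### The test hypergraphs

Let $N$ be a simple $j$-network with $j\le t$. Regard it as a $t$-network in which all legs of colours greater than $j$ are open. Define a $k$-graph $N^\pi$ as follows. For each edge and each open leg of colour $c$, take a new *block* of $k_c$ vertices. For each $v\in V(N)$, make the union of the $t$ blocks at $v$ a hyperedge $e_v$.

Since $N$ is simple, two hyperedges share at most one block. Thus $N^\pi$ is $\pi$-linear and has $|V(N)|$ edges.

Take the networks $A_j$ and $G_j$ from Section 3, with $A_1$ a single vertex. Put $m_j=|V(A_j)|$ and $m=\sum_{j=1}^t m_j$. Define
$$
J_j=A_j^\pi,\qquad F_j=G_j^\pi,\qquad J=\bigsqcup_{j=1}^tJ_j,\qquad F=\bigsqcup_{j=1}^tF_j .
$$
Then $e(F_j)=2m_j$, $e(J)=m$ and $e(F)=2m$. By Proposition 9, we can have $m_j\le M(t)$ for all $j\le t$. If $t\ge6$, we can instead have $m_j\le3\cdot2^{t-3}$ for all $j\le t$, using $m_j=2^{j-1}$ when $j\le5$. This gives the stated sizes.

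### Marginals

Let $d=\mathbb Eh=k!\,e(H)/n^k+O(1/n)$ and $g=h-d$. For $S\subseteq[t]$, let $g_S$ be the function on $\prod_{c\in S}V^{k_c}$ obtained by averaging $g$ over the other blocks of coordinates. Put
$$
f_S=n^{-\frac12\sum_{c\in S}k_c}\,g_S,\qquad \eta_j=\|f_{[j]}\|_\sigma .
$$
Then $\|f_S\|_2\le1$ and $\eta_0=0$. The all-ones array on $V^{k_1}\times\dots\times V^{k_t}$ has spectral norm $n^{k/2}$, so
$$
n^{-k/2}\lambda_{2,\pi}(H)=\eta_t+O(1/n),\qquad |n^{-k/2}\lambda_{1,\pi}(H)-d|\le\eta_t.
$$
Consequently,
$$
\mathtt{Eig}[\pi]\iff d\to p\ \text{ and }\ \eta_t\to0. \tag{4}
$$

We also have
$$
\|f_S\|_\sigma\le\eta_j\qquad\text{whenever }|S|\le j. \tag{5}
$$
Indeed, if $S=\{c_1<\dots<c_i\}$, then $k_{c_a}\le k_a$ for every $a$. Since $h$ is symmetric, $g_S$ is obtained from $g_{[j]}$ by averaging over $k_a-k_{c_a}$ coordinates of block $a$ for each $a\le i$, and over all coordinates of blocks $i+1,\dots,j$. Thus $f_S$ is obtained from $f_{[j]}$ by pairing these coordinates with the unit vector $n^{-1/2}(1,\dots,1)$. Every value of $f_S$ on unit vectors is therefore a value of $f_{[j]}$ on unit vectors, which proves (5).

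### Expanding the counts

For a simple $j$-network $N$, expanding $h=d+g$ gives
$$
\rho(N^\pi,h)=\sum_{U\subseteq V(N)}d^{|V(N)|-|U|}Z_U,\qquad
Z_U=\mathbb E\prod_{v\in U}g(x_{e_v}).
$$
For $v\in U$, let $S(v)$ be the set of colours at $v$ in the subgraph induced by $U$. Average over all blocks that occur in only one factor of $Z_U$. Each remaining block corresponds to an edge of this subgraph. If the edge has colour $c$, split the block's averaging factor $n^{-k_c}$ equally between its two ends.

This expresses $Z_U$ as the sum in (2) for the induced subgraph, with $f_{S(v)}$ placed at $v$. By (2) and (5), $|Z_U|\le\eta_{j-1}$ whenever that subgraph has a vertex of degree at most $j-1$.

Since $A_j$ is connected and has an open leg, this applies to every nonempty $U\subseteq V(A_j)$. Since $G_j$ is connected, it applies to every nonempty proper subset of $V(G_j)$. Therefore
$$
\rho(J_j,h)=d^{m_j}+O(\eta_{j-1}), \tag{6}
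$$
$$
\rho(F_j,h)=d^{2m_j}+G_j[f_{[j]}]+O(\eta_{j-1}). \tag{7}
$$
By (2) and (3), $0\le G_j[f_{[j]}]\le\eta_j$.

Finally, $F_j$ consists of two edge-disjoint copies of $J_j$ glued along corresponding vertices. Conditioning on the images of these vertices and applying Cauchy–Schwarz gives
$$
\rho(F_j,h)\ge\rho(J_j,h)^2. \tag{8}
$$

### The equivalences

**(a) implies (b) and (c).** By (4) and (5), $d\to p$ and every $\eta_j\to0$. Apply (6) and (7), and use the fact that $\rho$ is multiplicative over disjoint unions.

**(b) implies (a).** We have $d\ge p-o(1)$. We show by induction that $\eta_j\to0$, starting from $\eta_0=0$. If $\eta_{j-1}\to0$, then (7) gives
$$
d^{2m_j}+G_j[f_{[j]}]\le p^{2m_j}+o(1).
$$
Since $G_j[f_{[j]}]\ge0$, it follows that $d\to p$ and $G_j[f_{[j]}]\to0$. Lemma 10 yields $\eta_j\to0$. Now (4) gives (a).

**(c) implies (a).** We use near-equality in Cauchy–Schwarz, a device also used for forcing pairs of graphs in [3, 9]. Each $\rho(J_j,h)$ is at least $\rho(J,h)\ge p^m-o(1)$, and
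$$
\prod_{j=1}^t\frac{\rho(F_j,h)}{\rho(J_j,h)^2}=\frac{\rho(F,h)}{\rho(J,h)^2}\le1+o(1).
$$
By (8), every factor is at least 1. Hence $\rho(F_j,h)-\rho(J_j,h)^2\to0$ for every $j$.

By (6) and (7), this difference equals $G_j[f_{[j]}]+O(\eta_{j-1})$. Induction and Lemma 10 again give $\eta_j\to0$ for all $j$. It follows that $\rho(J,h)=d^m+o(1)$ and $\rho(F,h)=d^{2m}+o(1)$. The two inequalities in (c) now force $d\to p$, and (4) gives (a).

**(a) is equivalent to (d).** Put $f=n^{-k/2}(h-p)$. Then $\|f\|_2\le1$ and $\rho(F_t,h-p)=G_t[f]$. By Lemma 10, (d) is equivalent to $\|f\|_\sigma\to0$.

Testing $f$ against constant unit vectors gives $|d-p|\le\|f\|_\sigma$. The triangle inequality gives $\big|\|f\|_\sigma-\eta_t\big|\le|d-p|$. Thus $\|f\|_\sigma\to0$ is equivalent to the right side of (4). ∎

## 6. Proof of Theorem 3

Write $\mathcal Q=\mathcal Q_1\sqcup\dots\sqcup\mathcal Q_r$, where each $\mathcal Q_i$ is a nonempty family of pairwise disjoint sets. We construct $k$-partite $k$-graphs $K_0,\dots,K_r$, starting with a single edge $K_0$.

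Suppose $\mathcal Q_i=\{Q_1,\dots,Q_s\}$, so that $s\le k$. Take one copy of $K_{i-1}$ for each vertex of $G_s$. For each edge $uv$ of colour $c$, identify corresponding vertices of copies $u$ and $v$ in the classes indexed by $Q_c$. Call the result $K_i$.

The sets $Q_c$ are disjoint, so each vertex is identified with at most one other vertex. Since $G_s$ is simple, edges in different copies meet only in classes belonging to a single $Q_c$. In particular they are distinct, because $Q_c\ne[k]$. By induction, $K=K_r$ is $\mathcal Q$-simple and has at most $(2M(k))^r$ edges.

Put $\Phi_i(x)=\prod_{e\in E(K_i)}(h(x_e)-p)$ and
$$
D_i=\max\Big|\mathbb E_{x:V(K_i)\to V}\ \Phi_i(x)\prod_{Q\in\mathcal Q_{i+1}\cup\dots\cup\mathcal Q_r}w_Q(x)\Big|.
$$
The maximum is over $[-1,1]$-valued functions $w_Q$ that depend only on the images of the vertices in the classes indexed by $Q$. Thus $\mathtt{Disc}[\mathcal Q]$ says that $D_0\to0$, while $D_r=|\rho(K,h-p)|$.

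Fix the images of all vertices outside one edge of $K$. Every other edge contributes a factor that depends only on the coordinates in some member of $\mathcal Q$. Hence $D_r\le D_0$, which proves one direction.

For the converse, it suffices to show that $D_i\to0$ implies $D_{i-1}\to0$. Choose functions $w_Q$ attaining $D_{i-1}$, and put
$$
\Psi=\Phi_{i-1}\prod_{Q\in\mathcal Q_{i+1}\cup\dots\cup\mathcal Q_r}w_Q.
$$
Average $\Psi$ over the variables in classes outside $Q_1\cup\dots\cup Q_s$. Group the remaining variables into $s$ indices according to $Q_1,\dots,Q_s$. Divide the resulting array by the square root of its number of entries.

This gives an $s$-tensor $f$ with $\|f\|_2\le1$. Testing it against $w_{Q_1},\dots,w_{Q_s}$, normalized in the same way, shows that $D_{i-1}\le\|f\|_\sigma$. Writing $x^v$ for the restriction of $x:V(K_i)\to V$ to copy $v$, we have
$$
0\le G_s[f]=\mathbb E_x\prod_{v\in V(G_s)}\Psi(x^v)\le D_i.
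$$
The last inequality holds because $\prod_v\Phi_{i-1}(x^v)=\Phi_i(x)$ and each product $\prod_vw_Q(x^v)$ is an admissible function in the definition of $D_i$. If $D_i\to0$, Lemma 10 gives $\|f\|_\sigma\to0$, and hence $D_{i-1}\to0$. ∎

## 7. A lower bound and remaining questions

**Proposition 11.** *For $\pi=1+\dots+1$, correct counts of all linear $k$-graphs with fewer than $2k$ edges do not imply $\mathtt{Eig}[\pi]$.*

*Proof.* Let $\varepsilon=\min(p,1-p)$. Give each vertex an independent uniform angle $\theta_v$. Given the angles, include each $k$-set $e$ independently with probability $p+\varepsilon\cos\big(\sum_{v\in e}\theta_v\big)$. For each fixed $k$-graph $R$, the variance of $\rho(R,h_n)$ is $O(1/n)$. We can therefore choose a sequence such that, for every $R$,
$$
\rho(R,h_n)\longrightarrow\sum_{U_+,U_-}p^{\,e(R)-|U_+|-|U_-|}(\varepsilon/2)^{|U_+|+|U_-|}.
$$
This formula comes from expanding each cosine into two exponentials. The sum is over ordered pairs of disjoint sets $U_+,U_-\subseteq E(R)$ such that every vertex has the same degree in both.

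If $R$ is linear, an edge in either set meets at least $k$ distinct edges of the other. So both sets are empty, or both have at least $k$ edges. If $e(R)<2k$, the limit is therefore $p^{e(R)}$.

For $R=C_{\pi,4}$, the bipartition of the cube supplies an additional positive term. This linear hypergraph has the wrong count, so $\mathtt{Eig}[\pi]$ fails by [6]. ∎

Let $m(k)$ be the least $m$ such that correct counts of all linear $k$-graphs with at most $m$ edges force weak quasirandomness. The previous upper bound was $m(k)\le2^k$. We have proved
$$
2k\le m(k)\le2^{O(\log^2k\,\log\log k)},\qquad m(k)<2^k\quad\text{for all }k\ge6.
$$

Three questions remain open.

1. Is $m(k)$ bounded by a polynomial in $k$?
2. Can $J$ in Theorem 1(c) be a single edge while $F$ still has subexponential size? Our condition (b) keeps the edge density as its lower bound, but uses $t$ upper bounds.
3. What is the best dependence between the error terms in Theorem 1? The cycle tests give a polynomial dependence. Lemma 10 uses compactness and gives no explicit rate.
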